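\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bphi}{{\boldsymbol\varphi}}
\newcommand{\bpsi}{{\boldsymbol\psi}}
\newcommand{\btheta}{{\boldsymbol\theta}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\title{A short proof of the sheaf property\\ of full and special Colombeau algebras}
\author{Claude}
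\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the sheaf theorem of Grosser and Nigsch for Colombeau algebras defined by locality conditions. Representatives are glued with a partition of unity embedded in the algebra itself. Locally the result is a finite sum of products of moderate elements, so the gluing needs no estimates. The argument covers eight of the ten locality types listed in the original theorem; for the other two, which consist of constants, the statement is false. We also prove the point value characterization directly and without any locality assumption.
\end{abstract}

\noindent\textbf{Keywords:} Colombeau algebra, locality, sheaf property, test object, point values

\noindent\textbf{MSC2010 classification:} 46F30

\section{Introduction}

Colombeau algebras \cite{Col,GKOS} are differential algebras which contain the distributions and preserve the product of smooth functions. Grosser and Nigsch \cite{GN} placed their full and special versions in a common framework. A representative there is a function of a net $\bphi$ of smoothing kernels, a point $x$ and a parameter $\e$. A \emph{locality type} $\ell$ prescribes how much of these data it may use, and each type gives an algebra $\cG^\ell$.

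The main structural result, \cite[Theorem 24]{GN}, asserts that $\cG^\ell$ is a sheaf whenever representatives use at most $x$, $\e$ and the germ of $\bphi_\e$ at $x$. (Numbering refers to the arXiv version dated November 16, 2016.) In this article we prove it from two observations:
\begin{itemize}
\item A test object can be \emph{moved from one open set to another} without changing it near a given point. Hence moderateness and negligibility are local properties.
\item A partition of unity can be \emph{embedded in the algebra}, either as a family of functions or as a family of distributions. With these weights, checking the glued element reduces to the fact that the negligible elements form an ideal.
\end{itemize}
No result of \cite{GN} is assumed. Its list of ten types needs one correction: two of them contain only constants and do not give sheaves. We prove the theorem for the other eight (Theorem~\ref{sheaf}) and determine exactly what holds for those two (Proposition~\ref{const}).

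Section~\ref{pv} is independent of the sheaf theorem. It gives a short proof of the other principal result of the same paper, the point value characterization \cite[Theorem 31]{GN}.

\section{History}

Gluing representatives by a partition of unity, after cutting off the test function, is classical; see \cite[Theorem 8.1]{FGKS}. Locality conditions on functions of smoothing kernels were introduced in \cite{N1}.

The proof in \cite{GN} constructs restrictions through \'etal\'e spaces and turns classes of test objects into a sheaf. It also uses a derivative-free criterion for negligibility, which rests on uniform sets of test objects. Moderateness and compatibility of the glued element are then estimated in two separate cases.

The harder case concerns representatives which depend on $\bphi_\e(x)$ but not otherwise on $x$, as in Colombeau's original basic space. They cannot be multiplied by functions of $x$. In \cite{GN} the partition of unity on $U$ is therefore composed with the first moment $M(\varphi)=\int y\,\varphi(y)\,\ud y$. Besides requiring new estimates, these weights need not be locally finite: they add up to the indicator function of $U$ composed with $M$, which is discontinuous if $\emptyset\ne U\neq\bR^n$.

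Debrouwere and Nigsch \cite{DN} later gave an abstract version for local representatives, again through sheaves of test objects. The formula in Lemma~\ref{transfer} is a variant of their restriction of regularization operators. For a different quotient, Nigsch \cite[Proposition 16]{N2} checks the gluing on neighborhoods where the cut-offs equal one, and we do the same. Both papers use weights that are functions of $x$. Our contribution is the choice of weights in \eqref{glueB}, together with the identity \eqref{key}, which handles all eight types at once.

Point value characterizations go back to \cite{OK}, and to \cite{N3} for full algebras. Generalized points with prescribed values are constructed in \cite{N3} and \cite[Section 9]{N4}. We claim no novelty for reading off the scale of a kernel from an $L^2$ norm, a device we recall from this line of work.

\section{Basic spaces}

Let $I=(0,1]$ and $n\ge1$. The letters $\Omega,U,V,W$ denote open subsets of $\bR^n$, and we regard $\cD(V)$ as a subspace of $\cD(U)$ if $V\subseteq U$. The space of \emph{smoothing kernels} on $U$ is $\SK(U)=C^\infty(U,\cD(U))$. A kernel $\vec\varphi$ defines an operator $\Phi\colon\cD'(U)\to C^\infty(U)$ by $(\Phi u)(x)=\langle u,\vec\varphi(x)\rangle$.

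Smoothness is meant in the sense of \cite{KM}: smooth curves are mapped to smooth curves. We use the exponential law and the chain rule \cite[3.12, 3.18]{KM}. In particular, $F\colon\SK(U)\to C^\infty(U)$ is smooth if and only if $(t,x)\mapsto F(c(t))(x)$ is smooth for every smooth curve $c$ in $\SK(U)$.

The basic space is the algebra
\[ \cE(U)=C^\infty\bigl(\SK(U)^I,\,C^\infty(U)^I\bigr). \]
Write $\tau_x$ for the germ at $x$, and $\star$ for an omitted entry.

\begin{definition}
The locality types considered here are the following ten triples $\ell=\ell(\bphi,x,\e)$, in which $\ell_\e$ is either $\e$ or $\star$:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $(\tau_x\bphi_\e,x,\ell_\e)$, $(\bphi_\e(x),x,\ell_\e)$ and $(\star,x,\ell_\e)$;
\item $(\bphi_\e(x),\star,\ell_\e)$;
\item $(\star,\star,\ell_\e)$.
\end{enumerate}
The subalgebra $\cE^\ell(U)$ consists of those $R\in\cE(U)$ for which $R(\bphi)_\e(x)$ is a function of $\ell(\bphi,x,\e)$.
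\end{definition}

These are exactly the types $\ell\succeq(\tau_x\bphi_\e,x,\e)$ of \cite{GN}. We abbreviate the type $(\tau_x\bphi_\e,x,\e)$ by $\loc$, so that $\cE^\ell(U)\subseteq\cE^\loc(U)$ for each of them.

An element $R\in\cE^\loc(U)$ is the same as a family of smooth maps $R_\e\colon\SK(U)\to C^\infty(U)$ such that $R_\e(\vec\varphi)(x)$ depends on $\vec\varphi$ only through its germ at $x$. The correspondence is $R(\bphi)_\e=R_\e(\bphi_\e)$. For the types (B), evaluation on constant kernels gives smooth functions $r_\e\colon\cD(U)\to\bC$ with
\begin{equation}\label{r}
R_\e(\vec\varphi)(x)=r_\e(\vec\varphi(x)).
\end{equation}

A function $f\in C^\infty(U)$ can be embedded in two ways:
\[ \sigma(f)_\e(\vec\varphi)(x)=f(x),\qquad \iota(f)_\e(\vec\varphi)(x)=\langle f,\vec\varphi(x)\rangle. \]
The first element has every type in (A), and the second has both types in (B).

\section{Restriction}

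\begin{lemma}\label{restr}
Let $V\subseteq U$ and $R\in\cE^\ell(U)$. There is a unique $R|_V\in\cE^\ell(V)$ such that
\[ (R|_V)_\e(\vec\psi)(x)=R_\e(\vec\varphi)(x) \]
whenever $\vec\psi\in\SK(V)$ and $\vec\varphi\in\SK(U)$ agree near $x\in V$. Restriction is a transitive algebra homomorphism and commutes with $\sigma$ and $\iota$.
\end{lemma}

\begin{proof}
Take $\beta\in\cD(V)$ equal to $1$ near $x$. We have to define the left side by using $\vec\varphi(z)=\beta(z)\vec\psi(z)$, extended by zero. By locality of $R$, every other $\vec\varphi$ with the same germ gives the same value. One $\beta$ serves for a whole neighborhood of $x$, so $R|_V$ is smooth. The germ and the value of the kernel at $x$ are unchanged, so the type is preserved. The remaining claims follow from uniqueness.
\end{proof}

This is the restriction used in \cite{GN}, where it is characterized by the same property.

\section{The quotient construction}

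Spaces of distributions and of linear maps carry the topology of bounded convergence, and all asymptotics refer to $\e\to0$.

\begin{definition}
A net $\bphi\in\SK(U)^I$, with operators $\Phi_\e$, is a \emph{test object} if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi_\e-\id\to0$ in $\cL(\cD'(U),\cD'(U))$;
\item each continuous seminorm of $\Phi_\e$ in $\cL(\cD'(U),C^\infty(U))$ is $O(\e^{-N})$ for some $N$;
\item each continuous seminorm of $\Phi_\e-\id$ in $\cL(C^\infty(U),C^\infty(U))$ is $O(\e^m)$ for all $m$;
\item for each compact $K\subseteq U$ and $r>0$, if $\e$ is small then $\supp\bphi_\e(x)\subseteq B_r(x)$ for all $x\in K$.
\end{enumerate}
It is a \emph{$0$-test object} if the same holds with $\id$ deleted. The sets of these nets are denoted by $S(U)$ and $S^0(U)$.
\end{definition}

A net in $C^\infty(U)$ is \emph{moderate} if each derivative is, uniformly on each compact set, $O(\e^{-N})$ for some $N$. It is \emph{negligible} if the bound $O(\e^m)$ holds instead for all $m$. By compactness, both properties can be checked near each point.

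\begin{definition}
The \emph{test nets} of $R\in\cE(U)$ are the nets
\begin{equation}\label{net}
\ud^kR(\bphi)(\bpsi_1,\dots,\bpsi_k)_\e
=\partial_{t_1}\cdots\partial_{t_k}\big|_{t=0}\,R\Bigl(\bphi+\sum_i t_i\bpsi_i\Bigr)_\e
\end{equation}
with $k\ge0$, $\bphi\in S(U)$ and $\bpsi_1,\dots,\bpsi_k\in S^0(U)$. We call $R$ moderate or negligible if all its test nets are.
\end{definition}

By the Leibniz rule the moderate elements form an algebra $\cE_M(U)$, in which the negligible ones form an ideal $\cN(U)$. Intersecting with $\cE^\ell(U)$ gives $\cE^\ell_M(U)$ and $\cN^\ell(U)$, and we put
\[ \cG(U)=\cE_M(U)/\cN(U),\qquad \cG^\ell(U)=\cE^\ell_M(U)/\cN^\ell(U). \]
For $f\in C^\infty(U)$ the element $\sigma(f)$ is moderate. The test nets of $\iota(f)-\sigma(f)$ are $\Phi_\e f-f$ for $k=0$, $\Psi_\e f$ for $k=1$ (where $\Psi_\e$ belongs to a $0$-test object), and zero for $k\ge2$. Hence (iii) gives
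\begin{equation}\label{iota}
\iota(f)-\sigma(f)\in\cN(U).
\end{equation}

We also need one test object on $\bR^n$, and recall the usual one. Let $\kappa\in\cD(\bR^n)$ be even and equal to $1$ near $0$. Its inverse Fourier transform $\rho$ is a Schwartz function with integral $1$ whose other moments vanish. Set
\[ \rho_\e(z)=\kappa(z/\sqrt\e)\,\e^{-n}\rho(z/\e),\qquad \btheta_\e(x)=\rho_\e(x-\cdot). \]
Condition (iv) is clear. Condition (ii) holds because bounded sets of distributions are equicontinuous and each derivative of $\rho_\e$ is bounded by a power of $1/\e$. For all $m$, the moments of $\rho_\e$ differ from those of $\rho$ by $O(\e^m)$, and $\int|z|^m|\rho_\e(z)|\,\ud z=O(\e^m)$. Taylor's formula therefore gives (iii). It also shows that $\rho_\e*f\to f$ in $\cD(\bR^n)$ uniformly on bounded sets, and (i) follows by transposition. Thus $\btheta\in S(\bR^n)$.

\section{The sheaf property}

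\begin{lemma}\label{transfer}
Each $x_0\in U\cap V$ has an open neighborhood $W\subseteq U\cap V$ such that every \textup{(}$0$-\textup{)}test object on $U$ agrees on $W$, for small $\e$, with a \textup{(}$0$-\textup{)}test object on $V$.
\end{lemma}

\begin{proof}
Choose a locally finite partition of unity $(\chi_a)_{a\ge0}$ on $V$ with $0\le\chi_a\in\cD(V)$, such that $\chi_0\in\cD(U\cap V)$ equals $1$ on an open neighborhood $W$ of $x_0$. Choose $q_a\in\cD(V)$ equal to $1$ near $\supp\chi_a$, with $q_0\in\cD(U\cap V)$. Given $\bphi\in S(U)$, put $\bphi^0=\bphi$ and $\bphi^a=\btheta$ for $a\ge1$, and define
\[ \bphi'_\e(x)=\sum_a\chi_a(x)\;q_a\cdot\bphi^a_\e(x)\qquad(x\in V). \]
Since $\sum_a\chi_aq_a=1$, the corresponding operators satisfy
\[ \Phi'_\e=\sum_a\chi_a\,\Phi^a_\e\,q_a,\qquad \Phi'_\e-\id=\sum_a\chi_a\,(\Phi^a_\e-\id)\,q_a. \]
Multiplication by $\chi_a$ or $q_a$, followed by extension by zero, is continuous on smooth functions and on distributions. A continuous seminorm on $C^\infty(V)$ or $\cD'(V)$ only involves a compact subset of $V$, hence only finitely many $a$. So $\bphi'$ inherits (i)--(iii) from the $\bphi^a$. It inherits (iv) because the sum is finite on compact sets and the factors do not enlarge supports.

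For $x\in W$ we have $\bphi'_\e(x)=q_0\cdot\bphi_\e(x)$. By (iv) with $K=\supp\chi_0$, this equals $\bphi_\e(x)$ on all of $W$ once $\e$ is small. For $0$-test objects, replace $\btheta$ by $0$ and delete $\id$.
\end{proof}

\begin{lemma}\label{local}
Let $(U_i)_i$ be an open cover of $U$. An element $R\in\cE^\loc(U)$ is moderate, or negligible, if and only if every $R|_{U_i}$ is.
\end{lemma}

\begin{proof}
Let $x\in U_i$. Use Lemma~\ref{transfer} to move the finitely many arguments of \eqref{net} from $U$ to $U_i$, or from $U_i$ to $U$. By Lemma~\ref{restr}, each test net of $R$ then agrees near $x$, for small $\e$, with a test net of $R|_{U_i}$, and conversely. The claim follows because moderateness and negligibility of nets can be checked near each point.
\end{proof}

Thus, for all ten types, $\cG^\ell$ is a presheaf of algebras whose sections are determined by their restrictions to an open cover.

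\begin{theorem}\label{sheaf}
For each of the eight types $\ell$ in \textup{(A)} and \textup{(B)}, $\cG^\ell$ is a sheaf of algebras on $\Omega$.
\end{theorem}

\begin{proof}
It remains to glue. Let $U=\bigcup_iU_i\subseteq\Omega$, and let $R_i\in\cE^\ell_M(U_i)$ have negligible differences on the overlaps. Choose a locally finite partition of unity $(\chi_a)_a$ on $U$ such that $\chi_a\in\cD(U_{i(a)})$ for some $i(a)$. We write $U_a$ and $R_a$ for $U_{i(a)}$ and $R_{i(a)}$. Choose $q_a\in\cD(U_a)$ equal to $1$ near $\supp\chi_a$. For $\vec\varphi\in\SK(U)$ let $q_a\vec\varphi\in\SK(U_a)$ be the kernel $z\mapsto q_a\cdot\vec\varphi(z)$.

In case (A) put $e=\sigma$ and, extending each summand by zero,
\begin{equation}\label{glueA}
R_\e(\vec\varphi)(x)=\sum_a\chi_a(x)\;R_{a,\e}(q_a\vec\varphi)(x).
\end{equation}
In case (B) put $e=\iota$ and, with $r_{a,\e}$ associated to $R_a$ as in \eqref{r},
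\begin{equation}\label{glueB}
R_\e(\vec\varphi)(x)=\sum_a\langle\chi_a,\vec\varphi(x)\rangle\;r_{a,\e}\bigl(q_a\cdot\vec\varphi(x)\bigr).
\end{equation}
Every summand is smooth and of type $\ell$. If $c$ is a smooth curve in $\SK(U)$ and $(t,x)$ ranges over a compact set, then the functions $c(t)(x)$ form a bounded subset of $\cD(U)$, so their supports lie in one compact set. Along $c$ both sums are therefore locally finite in $(t,x)$. Hence $R\in\cE^\ell(U)$.

Fix $j$ and $x\in U_j$, and let $F$ be the finite set of those $a$ with $x\in\supp\chi_a$. Choose an open neighborhood $W\subseteq U_j$ of $x$ on which $q_a=1$ for $a\in F$ and $\chi_a=0$ for $a\notin F$. In particular $W\subseteq U_a$ for $a\in F$. By the proof of Lemma~\ref{restr}, $R|_W$ is computed at points of $W$ from kernels with values in $\cD(W)$. For such kernels and points, the cut-offs $q_a$ with $a\in F$ have no effect and the weights with $a\notin F$ vanish. So in both cases we have the exact identity
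\begin{equation}\label{key}
R|_W=\sum_{a\in F}e(\chi_a|_W)\cdot R_a|_W .
\end{equation}
All factors on the right are moderate. Modulo the ideal $\cN(W)$ we may replace $e$ by $\sigma$, by \eqref{iota}, and $R_a|_W$ by $R_j|_W$, by hypothesis and Lemma~\ref{local}. Thus $R|_W$ is moderate and
\[ R|_W\equiv\sum_{a\in F}\sigma(\chi_a|_W)\cdot R_j|_W=R_j|_W \pmod{\cN(W)}. \]
These sets $W$ cover each $U_j$. By Lemma~\ref{local}, $R$ is moderate and each $R|_{U_j}-R_j$ is negligible.
\end{proof}

The statement in \cite{GN} also lists the types (C). They have to be excluded.

\begin{proposition}\label{const}
Let $\ell$ be in \textup{(C)} and $U\neq\emptyset$. Compatible sections of $\cG^\ell$ can be glued over every open cover of $U$ if and only if $U$ is connected. In particular, $\cG^\ell$ is not a sheaf on any nonempty $\Omega$.
\end{proposition}

\begin{proof}
Representatives depend on $\e$ at most. Hence $\cG^\ell(V)$ is the same nonzero ring $A$ for every nonempty $V$, namely $\bC$ or the ring of moderate modulo negligible nets of numbers, and restrictions to nonempty sets are the identity. A compatible family on a cover of $U$ defines a locally constant function $U\to A$, and it can be glued exactly when this function is constant. For instance, the sections $0$ and $1$ on two disjoint balls cannot be glued.
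\end{proof}

\section{Point values}\label{pv}

For a smooth map $X$ from $\SK(\Omega)^I$ to $\bC^I$ or $(\bR^n)^I$, test nets, moderateness and negligibility are defined by \eqref{net} as before. \emph{Generalized numbers} and \emph{generalized points} are represented by moderate maps into $\bC^I$ and $\Omega^I$, respectively; two maps are identified if their difference is negligible. A point is \emph{compactly supported} if there is a compact $K\subseteq\Omega$ such that, for each $\bphi\in S(\Omega)$, we have $X(\bphi)_\e\in K$ for small $\e$. It has \emph{type $\e$} or \emph{type $\bphi_\e$} if, for some representative, $X(\bphi)_\e$ is a function of $\e$ alone or of $\bphi_\e$ alone.

For $R\in\cE_M(\Omega)$ and compactly supported $X$, set
\[ R(X)(\bphi)_\e=R(\bphi)_\e\bigl(X(\bphi)_\e\bigr). \]
By the chain rule, a test net of $R(X)$ is a finite sum of terms $(\partial^\alpha f_\e)(X(\bphi)_\e)$, with $(f_\e)_\e$ a test net of $R$, multiplied by components of test nets of $X$. So $R(X)$ is moderate, and it is negligible if $R$ is. By the mean value theorem, a negligible change of $X$ changes $R(X)$ negligibly. Point values of elements of $\cG(\Omega)$ are therefore well defined.

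\begin{theorem}\label{points}
For $\widetilde R\in\cG(\Omega)$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\widetilde R=0$;
\item $\widetilde R$ vanishes at all compactly supported points;
\item $\widetilde R$ vanishes at all compactly supported points of type $\e$;
\item $\widetilde R$ vanishes at all compactly supported points of type $\bphi_\e$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that (a) implies (b), and (b) contains (c) and (d). Suppose that a representative $R$ is not negligible. Then some test net
$f_\e=\ud^kR(\bphi)(\bpsi_1,\dots,\bpsi_k)_\e$ is moderate but not negligible.

We apply the classical argument of \cite[Theorem 1.2.3]{GKOS} to this single net. If $L\subseteq\Omega$ is a compact neighborhood of a compact set $K$, Taylor's formula gives, for smooth $g$ and small $h>0$,
\[ \sup_K|\partial_ig|\le 2h^{-1}\sup_L|g|+h\sup_L|\partial_i^2g|. \]
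Taking for $h$ a high power of $\e$ and iterating, we see that a moderate net is negligible once its values are locally uniformly $O(\e^m)$ for all $m$. Hence there are a closed ball $K\subseteq\Omega$, with center $z$ say, an integer $m$, points $x_j\in K$ and $\e_j\searrow0$ such that
\begin{equation}\label{bad}
|f_{\e_j}(x_j)|\ge\e_j^m.
\end{equation}

Define $\nu\colon\SK(\Omega)^I\to\bR^I$ by
\[ \nu(\bpsi)_\e=1/\e\quad\text{for (c)},\qquad \nu(\bpsi)_\e=\|\bpsi_\e(z)\|_{L^2}^2\quad\text{for (d)}. \]
In both cases $\nu$ is smooth and moderate, and $\nu(\bphi)_\e\to\infty$. Only the second case needs comment. The unit ball of $L^2(\Omega)$ is bounded in $\cD'(\Omega)$, so (ii) bounds $\|\bpsi_\e(z)\|_{L^2}$ by a power of $1/\e$ for every ($0$-)test object $\bpsi$. This gives moderateness, since $\nu$ is quadratic. By (iii) and (iv), the integral of $\bphi_\e(z)$ tends to $1$ while its support shrinks to a point. The Cauchy--Schwarz inequality then gives $\nu(\bphi)_\e\to\infty$.

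Pass to a subsequence for which the numbers $s_j=\nu(\bphi)_{\e_j}$ satisfy $s_{j+1}>s_j+2$. Take $b\in\cD((-1,1))$ with $0\le b\le1$ and $b=1$ near $0$, and put
\[ \gamma(s)=z+\sum_jb(s-s_j)(x_j-z),\qquad X(\bpsi)_\e=\gamma\bigl(\nu(\bpsi)_\e\bigr). \]
The curve $\gamma$ lies in $K$ and each of its derivatives is bounded. So $X$ is a compactly supported generalized point of the required type. Since $\gamma=x_j$ near $s_j$, we have $X(\bphi+\sum_it_i\bpsi_i)_{\e_j}=x_j$ for $t$ near $0$. Therefore
\[ \ud^k\bigl(R(X)\bigr)(\bphi)(\bpsi_1,\dots,\bpsi_k)_{\e_j}=f_{\e_j}(x_j), \]
and \eqref{bad} shows that $R(X)$ is not negligible. Thus both (c) and (d) fail.
\end{proof}

The proof in \cite{GN} first reduces to $k=0$ by \cite[Theorem 14]{GN}, which assumes that $R$ is $(\bphi_\e,x,\e)$-local. The argument above keeps $k$ arbitrary, so it needs neither that theorem nor its hypothesis.

\section{Conclusion}

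Among the ten types in \cite[Theorem 24]{GN}, $\cG^\ell$ is a sheaf exactly for those whose basic space contains $\sigma(C^\infty)$ or $\iota(C^\infty)$. The proof uses Lemma~\ref{transfer} and the identity \eqref{key}; sheaves of test objects, uniform sets of test objects and the derivative-free negligibility criterion are not needed. By \eqref{iota}, the embedding $e$ induces a morphism $C^\infty\to\cG^\ell$ of sheaves of unital algebras. All eight sheaves are therefore fine, including the two whose representatives cannot be multiplied by functions of $x$.

\end{document}
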